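# The Lie correspondence for formally nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend Bagayoko's formal Lie correspondence to all formally nilpotent exponential groups with infinite ordered products, without assuming that they have evaluations. The corresponding Lie algebras carry infinite sums that may depend on the ordering. We deduce that a group has evaluations if and only if it is formally nilpotent and satisfies the Hall-Petresco identity and a rearrangement rule. Formal nilpotence alone suffices for rational exponents and countable products. We show in ZFC that both restrictions are sharp.

# Introduction

**Groups with infinite products** Let $k$ be a non-zero commutative unital $\mathbb Q$-algebra. Groups of formal series carry infinite linearly ordered products that need not come from the lower central filtration [3]. Bagayoko proved [4, Theorem 5.16] that the category $\mathbf{\Sigma Lie}^{\rm ev}$ of summability Lie algebras with evaluations is isomorphic to the category $\mathbf{\Pi Gr}^{\rm ev}$ of multipliability exponential groups with evaluations.

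For a Lie algebra, having evaluations means that the iterated brackets of a summable family are summable. For a group, it means that each multipliable family is the image of the generators under a morphism from $\exp(\mathrm{Lie}\langle\!\langle I\rangle\!\rangle)$. The group is thus assumed to obey the Baker-Campbell-Hausdorff calculus, which in Mal'cev's theorem is the conclusion.

Call a group *formally nilpotent* if the iterated commutators of a multipliable family are multipliable. When all products are finite, this is local nilpotence. We establish the correspondence under this hypothesis alone, and determine when evaluations exist.

**Earlier work** The rational correspondences for nilpotent, complete and locally nilpotent objects are due to Mal'cev [10], Lazard [9], Quillen [12] and Stewart [13]. Warfield [14] treated nilpotent groups over fields, with the Hall-Petresco identity [6] as an axiom. It was anticipated in [4, Remark 4.30] that this identity obstructs a criterion for evaluations in terms of commutators. Over various rings, it is known to fail in nilpotent exponential groups [1, 2, 8].

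Our Lie algebras satisfy summation by parts, which is a Rota-Baxter identity. Complete filtered Rota-Baxter Lie algebras were integrated in [5]. Here no filtration is given, and we need both directions of the correspondence.

**Outline of the paper** Section 1 gives the definitions, including Lie algebras with ordered sums, the Hall-Petresco identity **HP** and the rearrangement rule **R**. Section 2 constructs evaluations in finitely many variables. Section 3 encodes infinite products and sums by their partial values, and constructs the filtrations we need. In Section 4 we prove:

**Theorem 1 (Lie correspondence).** [Theorems 4.2 and 4.5] *The category of formally nilpotent multipliability exponential groups over $\mathbb Q$ is isomorphic to that of formally nilpotent rational Lie algebras with ordered sums.*

*Over $k$, the formally nilpotent groups correspond to such Lie algebras endowed with a weak $k$-action. Those satisfying* **HP** *correspond to the formally nilpotent Lie algebras with ordered sums over $k$.*

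The correspondence of [4] is the case where sums do not depend on the ordering. This leads to an intrinsic description of $\mathbf{\Pi Gr}^{\rm ev}$.

**Theorem 2 (evaluations).** [Theorem 4.6, Corollary 4.7] *A multipliability exponential group has evaluations if and only if it is formally nilpotent and satisfies* **HP** *and* **R**. *If $k=\mathbb Q$, then* **HP** *can be omitted. If all multipliable families have countable support, then* **R** *can be omitted and* **HP** *is only needed for pairs.*

One would like formal nilpotence to imply evaluations in general. Section 5 shows that this fails as soon as either restriction is relaxed.

**Theorem 3 (sharpness).** [Propositions 5.1 and 5.3]

*a) For every $k\ne\mathbb Q$, some exponential group of nilpotency class $2$ fails* **HP** *for a pair.*

*b) For every $k$, some abelian multipliability exponential group satisfies* **HP** *and fails* **R** *for a family of size $\aleph_1$.*

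*c) For every $k\neq \mathbb Q$, some abelian multipliability exponential group satisfies* **R***, satisfies* **HP** *for countable families, and fails* **HP** *for a family of size $\aleph_1$.*

By b), Theorem 1 strictly extends the correspondence of [4] for every $k$. By a), Proposition 5.23, Theorem 5.26 and Proposition 6.9 of [4] are false as stated when $k\neq\mathbb Q$. We do not use them, nor do we use [4, Theorem 5.16], which we recover.

# 1 Preliminaries

We write $x^y=y^{-1}xy$ and $[\![x,y]\!]=x^{-1}x^y$. Iterated commutators and brackets are left-normed. The reverse of a linearly ordered set $I$ is $I^*$.

## 1.1 Infinite products

An *exponential group* over $k$ [11] is a group with maps $x\mapsto x^\lambda$, for $\lambda\in k$, such that
$$x^1=x,\qquad x^{\lambda+\mu}=x^\lambda x^\mu,\qquad (x^\lambda)^\mu=x^{\lambda\mu},\qquad (x^y)^\lambda=(x^\lambda)^y,$$
and $(xy)^\lambda=x^\lambda y^\lambda$ whenever $xy=yx$. Over $\mathbb Q$, these are the uniquely divisible groups. The next definition regroups the axioms of [4, Section 4.1]. We use the single word *small* for "multipliable" and "summable".

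**Definition 1.1.** A *multipliability exponential group* is an exponential group $G$ with a class of small families $f:I\to G$, and a product $\Pi_If\in G$ for each small $f$ and each linear ordering of $I$, subject to the following.

- **M0.** A disjoint union of two small families is small. If $f$ is small, $\varphi:J\to I$ has finite fibres and $\lambda_j\in k$, then $(f_{\varphi(j)}^{\lambda_j})_{j\in J}$ is small.
- **M1.** Finitely supported families are small and have their usual product. Products are invariant under order isomorphisms.
- **M2.** If $f$ is small and $\pi:I\to J$ is nondecreasing, then $(\Pi_{\pi^{-1}(j)}f)_{j\in J}$ is small, with product $\Pi_If$.
- **M3.** If $f,g:I\to G$ are small, then $(g_i^{\Pi_{>i}f})_{i}$ is small and $\Pi_I(fg)=\Pi_If\cdot\Pi_{i\in I}\,g_i^{\Pi_{>i}f}$.
- **M4.** If $f$ is small and $c\in G$, then $f^c$ is small, $\Pi_I(f^c)=(\Pi_If)^c$ and $\Pi_{I^*}(f^{-1})=(\Pi_If)^{-1}$.

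Morphisms preserve the operations, the small families and their products.

Axioms **M0** and **M2** yield a principle that we call *grouping*. Suppose that each $g_j$ is an ordered product of powers of terms of one small family, each index being used finitely many times in all. Then $(g_j)_j$ is small. In particular, the small families form a subgroup of $G^I$.

Write $g_n\to g$ if the sequence $(g^{-1}g_n)_n$ is small.

**Lemma 1.2.** *a) A small constant sequence is trivial. Limits are unique and compatible with products. The product of a small sequence is the limit of its partial products.*

*b) Let $G$ be abelian, and write $\Sigma$ for $\Pi$. Then $\Sigma_I$ is additive, and countable sums do not depend on the ordering. If $(x_{i,n})_{i\in I,n\in\mathbb N}$ is small, then $\Sigma_{i}\sum_nx_{i,n}=\sum_n\Sigma_{i}x_{i,n}$.*

**Proof.** The product $p$ of a small constant sequence $g$ satisfies $p=gp$, so $g=1$ (compare [4, Remark 2.2]). The claims on limits follow, because small sequences form a group normalized by the constants. The tails of a product form a small sequence by grouping.

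In b), additivity is **M3**. If $I$ is an increasing union of finite sets $I_n$, then $(\Sigma_{I\setminus I_n}x)_n$ is small, so $\Sigma_Ix=\lim\Sigma_{I_n}x$ for every ordering. Likewise $(\Sigma_i\sum_{n\ge N}x_{i,n})_N$ is small, which gives the last identity. $\square$

## 1.2 Ordered sums and formal nilpotence

**Definition 1.3.** A *Lie algebra with ordered sums* over $k$ is a Lie algebra whose underlying module is a multipliability exponential group, with $k$-linear products $\Sigma_I$, such that for all small $x,y$ on $I$,
$$[\Sigma_Ix,\Sigma_Iy]=\Sigma_{i\in I}\big([\Sigma_{<i}x,y_i]+[x_i,\Sigma_{\le i}y]\big), \tag{1.1}$$
the family on the right being small.

Adding a least index to $I$, we obtain
$$[c,\Sigma_Iy]=\Sigma_{i\in I}[c,y_i]\quad\text{for every element } c. \tag{1.2}$$

**Definition 1.4.** A multipliability exponential group is *formally nilpotent* if for each small $a:I\to G$, the family of all $[\![a_{i_1},\dots,a_{i_n}]\!]$, with $n\geq1$ and $(i_1,\dots,i_n)\in I^n$, is small. For Lie algebras with ordered sums, we use brackets instead.

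**Remark 1.5.** The objects of $\mathbf{\Sigma Lie}^{\rm ev}$ are exactly the formally nilpotent Lie algebras with ordered sums whose sums do not depend on the ordering. Indeed, (1.2) then says that the bracket is strongly bilinear, and strong bilinearity implies (1.1). Having evaluations means that all iterated brackets of a summable family are summable [4, Lemma 3.23]. Each bracket is a combination of left-normed ones of the same multidegree.

For a small family $f$ on a linearly ordered set, define $\tau_n(f)$ recursively by
$$\Pi_if_i^n=\tau_1(f)^{\binom n1}\cdots\tau_n(f)^{\binom nn}.$$
For a pair, $\tau_n(x,y)$ lies in the $n$-th term $\gamma_n\langle x,y\rangle$ of the lower central series [6]. We consider two conditions on all small families $f$.

- **HP.** The sequence $(\tau_n(f))_n$ is small, and $\Pi_if_i^\lambda=\Pi_{n\ge1}\tau_n(f)^{\binom\lambda n}$ for all $\lambda\in k$.
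- **R.** For any two linear orderings $<$ and $\lhd$ of $I$, we have $\Pi_{(I,<)}f=\Pi_{(I,\lhd)}(f_i^{c_i})_i$, where $c_i=\Pi_{(\{j\,:\,j>i,\ j\lhd i\},<)}f$.

Rule **R** holds for finite families: move the $\lhd$-largest factor to the right end and use induction. In an abelian group, **HP** says that $\Sigma_I$ is $k$-linear, and **R** says that it does not depend on the ordering.

## 1.3 Free objects

Choose a basis $(X_b)_{b\in B}$ of the free rational Lie algebra on $(X_i)_{i\in I}$ that consists of left-normed brackets. Thus each $b$ is a word on $I$, of length $|b|$. The algebra $\mathrm{Lie}\langle\!\langle I\rangle\!\rangle$ consists of all formal sums $\sum_b\mu_bX_b$ with $\mu_b\in k$.

Its *truncations* are the nilpotent quotients obtained by killing all but finitely many variables and all large degrees. It is their inverse limit, and a family is small if it is finitely supported in each truncation. Ordered products for the Baker-Campbell-Hausdorff law are computed in the truncations. The resulting multipliability exponential group is identified by $\exp$ with the group $\mathrm{Gr}\langle\!\langle I\rangle\!\rangle$ of [4].

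A group $G$ *has evaluations* if for each small $a:I\to G$, some morphism from this group to $G$ sends each $X_i$ to $a_i$.

**Lemma 1.6.** *Let $L$ be a formally nilpotent Lie algebra with ordered sums, and let $a:I\to L$ be small. Suppose that $I$ is countable, or that sums in $L$ do not depend on the ordering. Then there is a morphism $\mathrm{ev}_a:\mathrm{Lie}\langle\!\langle I\rangle\!\rangle\to L$ with $X_i\mapsto a_i$.*

**Proof.** Send $\sum\mu_bX_b$ to $\Sigma_b\mu_ba_b$, where $a_b$ is the bracket $b$ evaluated at $a$. This map preserves small families by grouping. It preserves their sums because all sums involved can be reordered, by Lemma 1.2 or by hypothesis. It preserves brackets of Lie polynomials, hence all brackets by (1.2). $\square$

For $k=\mathbb Q$, we write $F(I)$ for $\mathrm{Lie}\langle\!\langle I\rangle\!\rangle$ with both its structures, $F_n$ for the series with no term of degree less than $n$, and $F_{\rm fin}(I)$ for the union of the $F(S)$ over finite $S\subseteq I$. We put $F(2)=F(\{0,1\})$.

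Fix a linear ordering of $B$ in which shorter words come first, and let $C_b$ be the group commutator given by $b$. Since $C_b\equiv X_b$ modulo $F_{|b|+1}$, each $P\in F(S)$ has a unique *normal form*
$$P=\Pi_b\,C_b^{\mu_b(P)},\qquad \mu_b(P)\in\mathbb Q.$$
The exponent $\mu_b(P)$ depends only on the truncation of $P$ to the letters of $b$ and to degrees at most $|b|$.

We use two facts from Mal'cev's theory [10, 9]. A torsion-free nilpotent group embeds in a uniquely divisible group of the same class. For finite $S$, the group $F(S)/F_n$ is free on $(X_i)_{i\in S}$ among uniquely divisible groups of class less than $n$.

# 2 Evaluations in finitely many variables

From here until the end of Section 4.1, we take $k=\mathbb Q$. The letter $E$ denotes either a formally nilpotent multipliability exponential group (the *group case*) or a formally nilpotent Lie algebra with ordered sums (the *Lie case*).

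**Proposition 2.1.** *For each small $a:I\to E$, there is a unique homomorphism $\epsilon_a:F_{\rm fin}(I)\to E$, of groups or of Lie algebras respectively, that sends $X_i$ to $a_i$ and preserves small families.*

**Proof.** Such a map preserves limits and rational powers, so it is unique. In the Lie case, apply Lemma 1.6 to each $F(S)$; small families are preserved by grouping.

In the group case, let $a_b$ be the commutator $b$ evaluated at $a$, and set $\epsilon_a(P)=\Pi_b\,a_b^{\mu_b(P)}$. For a small family $(P_j)$ and a fixed $b$, only finitely many $\mu_b(P_j)$ are non-zero. So $\epsilon_a$ preserves small families.

Let $P,Q\in F(S)$. Consider the family formed by the $a_i$ with $i\in S$, the $a_b^{\mu_b(R)}$ with $R\in\{P,Q,PQ\}$, and the inverses of all these. It is small. Let $\Gamma$ be the abstract group that it generates, and let $\Gamma_n$ be the set of elements of $\Gamma$ that have a positive power in $\gamma_n\Gamma$.

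*Every sequence with $g_n\in\Gamma_n$ is small.* Indeed, a positive power of $g_n$ is a finite word in the commutators of length at least $n$ in the generators. These powers form a small sequence by formal nilpotence and grouping, and **M0** allows us to extract roots.

The group $\Gamma/\Gamma_n$ is torsion-free of class less than $n$. Embed it in a uniquely divisible group $M$ of the same class, and map $F(S)/F_n$ to $M$ by sending $X_i$ to the image of $a_i$. By uniqueness of roots in $M$, each $R\in\{P,Q,PQ\}$ is sent to the image of
$$\epsilon_n(R):=\Pi_{|b|<n}\,a_b^{\mu_b(R)}\in\Gamma.$$
Hence $\epsilon_n(PQ)^{-1}\epsilon_n(P)\epsilon_n(Q)\in\Gamma_n$, and this sequence tends to $1$. As $\epsilon_n(R)\to\epsilon_a(R)$, we obtain $\epsilon_a(PQ)=\epsilon_a(P)\epsilon_a(Q)$. $\square$

In the group case, define
$$x+y=\epsilon_{x,y}(X_0+X_1),\qquad [x,y]=\epsilon_{x,y}([X_0,X_1]),\qquad \mu x=x^\mu.$$
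In the Lie case, define $xy$ as the image under $\epsilon_{x,y}$ of the Baker-Campbell-Hausdorff series.

**Corollary 2.2.** *In both cases, $E$ is a rational Lie algebra and a uniquely divisible group, with $0=1$ and $\mu x=x^\mu$. Every $\epsilon_a$ preserves both structures. The left-normed brackets of a small family form a small family, and so do its left-normed commutators.*

**Proof.** By uniqueness, substituting $(P,Q)$ for $(X_0,X_1)$ and then applying $\epsilon_a$ gives $\epsilon_{\epsilon_a(P),\epsilon_a(Q)}$. So $\epsilon_a$ preserves the new operations. The assertions are therefore inherited from $F_{\rm fin}(I)$. $\square$

# 3 Paths

## 3.1 Systems of paths

Let $\mathcal C(I)$ be the set of initial segments of a linearly ordered set $I$. For a map $P$ from $\mathcal C(I)$ to a group, put
$$P^-(i)=P(\{j:j<i\}),\qquad P^+(i)=P(\{j:j\le i\}),\qquad \partial P=(P^-)^{-1}P^+ .$$
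We call $\partial P$ the family of *jumps* of $P$, and call $P$ *normalized* if $P(\varnothing)=1$. For pointwise products,
$$\partial(PQ)=(\partial P)^{Q^-}\partial Q,\qquad \partial(QP^{-1})=P^+\,(\partial P)^{-1}\,\partial Q\,(P^+)^{-1}. \tag{3.1}$$

In a multipliability exponential group $G$, a *path* on $I$ is a map $D\mapsto c\,\Pi_Df$ on $\mathcal C(I)$, where $c\in G$ and $f$ is small.

**Lemma 3.1.** *Paths have the following properties.*

- **P1.** *The paths on $I$ form a subgroup of $G^{\mathcal C(I)}$.*
- **P2.** *If $I$ is finite, every map is a path. If $P$ is a path on $I$, then $D\mapsto P(\pi^{-1}D)$ is a path on $J$ for each nondecreasing $\pi:I\to J$. Moreover, $D\mapsto P(I'\cup D)$ is a path on $I''\setminus I'$ for initial segments $I'\subseteq I''$, and $D\mapsto P(I\setminus D)$ is a path on $I^*$.*
- **P3.** *The map $\partial$ is a bijection from normalized paths to small families.*

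*Conversely, let an exponential group be given with a class of families satisfying* **M0**. *Then any system of maps satisfying* **P1**–**P3** *is the system of paths of a unique multipliability structure with these small families.*

**Proof.** Property **P3** is clear, and **P2** follows from **M1**, **M2** and **M4**. Let $P,Q$ be normalized with jumps $f$ and $fg$. By (3.1), the map $(QP^{-1})^{P(I)}$ has jumps $g_i^{\Pi_{>i}f}$, and its final value is $(\Pi_If)^{-1}\Pi_I(fg)$. Given **M4**, it follows that **M3** on all initial segments is equivalent to $QP^{-1}$ being a path. Together with invariance under conjugation by constants, this gives **P1**.

Conversely, set $\Pi_If=P(I)$, where $P$ is the normalized path with jumps $f$. Constants are paths by **P2**. Restricting $P$ and multiplying by a constant gives $\Pi_{I''\setminus I'}f=P(I')^{-1}P(I'')$. Then **M1** and **M2** follow by pushing paths forward, and **M4** follows by conjugating and reversing them. The computation above gives **M3**. $\square$

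Note that **P2** does not mention the group law. In a Lie algebra with ordered sums, (1.1) says that paths are closed under pointwise brackets.

## 3.2 Conjugation by an infinite product

Let $G$ be a formally nilpotent group, let $x\in G$, and let $y:T\to G$ be small. Applying **M3** and **M4** to $y_t^x=y_t[\![y_t,x]\!]$, and then inverting, gives
$$[\![\Pi_Ty,x]\!]=\Pi_{t\in T}[\![y_t,x]\!]^{\Pi_{>t}y},\qquad x^{\Pi_Ty}=x\,\Pi_{t\in T^*}[\![x,y_t]\!]^{\Pi_{>t}y}. \tag{3.2}$$

Let $\mathcal S$ be the set of finite strictly increasing sequences $\alpha=(t_1,\dots,t_r)$ in $T$, including the empty one. Order $\mathcal S$ so that a sequence precedes its proper extensions, and so that otherwise, at the first difference, the larger entry comes first. Put $x_\alpha=[\![x,y_{t_1},\dots,y_{t_r}]\!]$.

**Lemma 3.2.** *We have $x^{\Pi_Ty}=\Pi_{\alpha\in\mathcal S}\,x_\alpha$.*

**Proof.** We first record a consequence of **M3**:

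$(\ast)$ if $(g_j)_{j\in J}$ and $(h_u)_{u\in U}$ are small, and the $U_j$ are final segments of $U$, then $(g_j^{\Pi_{U_j}h})_j$ is small.

To see this, order $U\sqcup J$ so that the elements of $U$ above $j$ are those of $U_j$, and extend both families by $1$.

Put $u_\alpha=x_\alpha^{\Pi_{>t_r}y}$, with $u_\varnothing=x^{\Pi_Ty}$. Let $v_\alpha$ be the product of the $x_\beta$ over all $\beta$ extending $\alpha$, including $\alpha$ itself. The family $(u_\alpha)$ is small by $(\ast)$. The family $(v_\alpha)$ is small by grouping, since each $\beta$ has finitely many prefixes.

Fix $n$, and consider the family, indexed by sequences of length at most $n$, that equals $x_\alpha$ for $|\alpha|<n$ and $u_\alpha$ for $|\alpha|=n$. By (3.2), **M2** and induction on $n$, its product is $u_\varnothing$. With $v_\alpha$ in place of $u_\alpha$, its product is $v_\varnothing$ by **M2**. Hence **M3** gives
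$$v_\varnothing^{-1}u_\varnothing=\Pi_{|\alpha|=n}\,(v_\alpha^{-1}u_\alpha)^{q_\alpha},$$
where $q_\alpha$ is the product of the $x_\beta$ that come after all extensions of $\alpha$.

By $(\ast)$, the factors on the right form a small family as $\alpha$ ranges over all of $\mathcal S$. Grouping them by length shows that the constant sequence $v_\varnothing^{-1}u_\varnothing$ is small, so it is trivial. $\square$

## 3.3 Tame families

Fix a small family $a:A\to E$ and write $\epsilon=\epsilon_a$. In Definition 3.3, the paragraphs following it and Lemma 3.4, the words *product*, *subgroup* and *commutator* refer to the given structure of $E$. In the Lie case they mean sum, additive subgroup and bracket.

**Definition 3.3.** A family $g:J\to E$ is *$n$-tame* if there are a small family $(P_t)_{t\in T}$ in $F_{\rm fin}(A)\cap F_n$ and a partition of $T$ into linearly ordered sets $T_j$, such that $g_j$ is the product of $(\epsilon(P_t))_{t\in T_j}$ for each $j$.

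Let $\mathcal T_n(J)$ be the set of these families, and let $H_n\subseteq E$ be the set obtained when $J$ is a point. Let $\mathcal P_n(I)$ be the set of normalized paths on $I$ with $n$-tame jumps.

Tame families are small, and $\mathcal T_n(J)$ is a subgroup of $H_n^J$. Subfamilies of an $n$-tame family are $n$-tame, as are families of products over disjoint sets of indices. In particular, paths in $\mathcal P_n(I)$ take their values in $H_n$.

If $g^{(r)}$ is $n_r$-tame and $n_r\to\infty$, then the union of the $g^{(r)}$ is $(\min_r n_r)$-tame, because each truncation sees only finitely many $r$. With Lemma 1.2, this gives $\bigcap_nH_n=\{1\}$, and shows that $\mathcal T_1(J)$ is complete for the subgroups $\mathcal T_n(J)$.

A *complete filtration* is a descending chain of groups $(K_n)_{n\ge1}$ such that:

- commutators of $K_m$ with $K_n$ lie in $K_{m+n}$;
- the map $K_1\to\varprojlim K_1/K_n$ is bijective;
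- each $K_n/K_{n+1}$ is divisible.

By successive approximation, each $K_n$ is then divisible.

**Lemma 3.4.** *a) Pointwise commutators of $\mathcal T_m(J)$ with $H_n^J$ lie in $\mathcal T_{m+n}(J)$.*

*b) The chains $(\mathcal T_n(J))_n$ and $(\mathcal P_n(I))_n$ are complete filtrations.*

**Proof.** In the Lie case, a) follows from (1.2), and divisibility is clear. The jump map is an additive isomorphism $\mathcal P_n(I)\to\mathcal T_n(I)$, and the jumps of $[P,Q]$ are given by (1.1). This proves b). Now assume that we are in the group case.

a) Suppose first that $g_j=\epsilon(P_j)$, where $(P_j)$ is small in $F_{\rm fin}(A)\cap F_m$. Let $h_j=\Pi_t\,\epsilon(R_{j,t})\in H_n$, where $(R_{j,t})_t$ is small in $F_{\rm fin}(A)\cap F_n$ for each $j$. By Lemma 3.2, $[\![g_j,h_j]\!]$ is a product of the elements
$$\epsilon([\![P_j,R_{j,t_1},\dots,R_{j,t_r}]\!]),\qquad r\ge1.$$
These commutators lie in $F_{m+n}$. They are jointly small: in a truncation, only finitely many $P_j$ survive, and for each of them only finitely many commutators survive. This proves a) for such $g$.

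It follows from **M4** that $H_1^J$ normalizes $\mathcal T_m(J)$, for every $J$ and $m$. The general case of a) now follows from the first formula in (3.2).

b) For $u\in\mathcal T_n(T)$, write $\bar u=(\Pi_{T_j}u)_j$. If also $v\in\mathcal T_n(T)$, then **M3** gives $\overline{uv}=\bar u\,\overline{v[\![v,c]\!]}$ for some $c\in H_1^T$. Applying **M3** again and using a), we obtain $\overline{uv}\equiv\bar u\bar v$ modulo $\mathcal T_{n+1}(J)$. Taking $u_t=\epsilon(P_t^{1/m})$ shows that $\mathcal T_n(J)/\mathcal T_{n+1}(J)$ is divisible. So $(\mathcal T_n(J))_n$ is a complete filtration.

For $P,Q\in\mathcal P_1(I)$, formula (3.1) shows that $QP^{-1}\in\mathcal P_n(I)$ if and only if $\partial P\equiv\partial Q$ modulo $\mathcal T_n(I)$. Hence the $\mathcal P_n(I)$ are subgroups, and completeness transfers to them.

Let $P\in\mathcal P_m(I)$ and $Q\in\mathcal P_n(I)$. In $H_1^I/\mathcal T_{m+n}(I)$, the element $\partial P$ commutes with $H_n^I$, and $\partial Q$ commutes with $H_m^I$. So $[\![P^+,Q^+]\!]$ and $[\![P^-,Q^-]\!]$ agree in this quotient, which means that $[\![P,Q]\!]\in\mathcal P_{m+n}(I)$. Finally, by (3.1) and a), $\partial$ induces isomorphisms between the successive quotients of the two chains. This gives divisibility. $\square$

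We now use both structures of Corollary 2.2, applied pointwise.

**Lemma 3.5.** *Let either $K_n=\mathcal T_n(J)$ and $x\in H_d^J$, or $K_n=\mathcal P_n(I)$ and $x\in\mathcal P_d(I)$. Let $y\in K_n$. Then:*

*a) $[x,y]$ and $[\![x,y]\!]$ lie in $K_{n+d}$;*

*b) $xy-x\equiv y\equiv x^{-1}(x+y)$ modulo $K_{n+1}$;*

*c) $K_n$ is a normal subgroup of $K_1$ for both group laws, with the same cosets.*

**Proof.** We claim that $\epsilon_{x,y}(P)\in K_{n+d}$ for all $P\in F(2)\cap F_2$. Expand $P$ in normal form in the group case, and in the basis $(X_b)$ in the Lie case. Each word $b$ that occurs begins with two distinct letters. By Lemma 3.4, the corresponding term lies in $K_{n+d+|b|-2}$. So the partial products, or sums, converge in the filtration to an element of $K_{n+d}$. This limit equals $\epsilon_{x,y}(P)$ pointwise, because any sequence $h_r\in H_{n_r}$ with $n_r\to\infty$ is small.

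The claim gives a), and gives b) for the given law. By b), we have $xK_n=x+K_n$ for $x\in K_1$. This set is $K_n$ when $x\in K_n$, and inverses agree for the two laws. Together with a), this proves c). $\square$

# 4 The correspondence

## 4.1 Rational exponents

Call *new* the group law on $E$ constructed in Section 2. It is the sum in the group case and the product in the Lie case. We denote it by $\circ$, and its jump operator by $\partial'$. The symbol $\partial$ refers to the given law.

**Proposition 4.1.** *The paths of $E$ satisfy* **P1**–**P3** *for the new law, and they are closed under brackets.*

**Proof.** Property **P2** is unchanged. Any two normalized paths on $I$ lie in $\mathcal P_1(I)$ if we take for $a$ the union of their jumps. So by Lemma 3.5, normalized paths are closed under the new law, inverses and brackets. An arbitrary path is the restriction of a normalized path on $I$ with a least element added. This gives **P1** and closure under brackets.

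Lemma 3.5(b), applied with $x=R^-$, gives
$$\partial'R\equiv\partial R\pmod{\mathcal T_{n+1}(I)}\qquad\text{for }R\in\mathcal P_n(I). \tag{4.1}$$
In particular, the new jumps of a path are small. If two normalized paths have the same new jumps, then by (3.1) their quotient $R$ for the new law satisfies $R^+=R^-$. Its given jumps are then trivial, so $R$ is trivial. Thus $\partial'$ is injective.

For $Q\in\mathcal P_1(I)$ and $R\in\mathcal P_n(I)$, we have
$$\partial'(Q\circ R)\equiv\partial'Q\circ\partial'R\pmod{\mathcal T_{n+1}(I)}. \tag{4.2}$$
This is an equality if $\circ$ is the sum. Otherwise, it follows from (3.1) and Lemma 3.5(a).

Now let $x$ be small, and take $a=x$. We construct $Q_n\in\mathcal P_1(I)$ with $\partial'Q_n\equiv x$ modulo $\mathcal T_n(I)$, starting from the trivial path. Write $x=\partial'Q_n\circ r$ with $r\in\mathcal T_n(I)$. Let $R\in\mathcal P_n(I)$ satisfy $\partial R=r$, and put $Q_{n+1}=Q_n\circ R$. It has the required property by (4.1) and (4.2).

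The $Q_n$ converge in the filtration to a path $Q$. By (4.1) and (4.2) again, $\partial'Q\equiv x$ modulo every $\mathcal T_n(I)$. So $\partial'Q=x$. $\square$

**Theorem 4.2.** *Over $\mathbb Q$, the category of formally nilpotent multipliability exponential groups is isomorphic to the category of formally nilpotent Lie algebras with ordered sums. Corresponding objects have the same elements, small families and paths.*

**Proof.** By Proposition 4.1 and Lemma 3.1, the new law carries a multipliability structure. In the group case, closure of paths under brackets gives (1.1). The new object is formally nilpotent by Corollary 2.2.

The maps $\epsilon_a$ preserve both structures, so by uniqueness they are also the evaluation maps of the new object. Applying the construction twice therefore returns the original finitary operations. It also returns the original infinite products or sums, as these are determined by the paths.

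A morphism $\Phi$ satisfies $\Phi\circ\epsilon_a=\epsilon_{\Phi\circ a}$ by uniqueness, and it sends paths to paths. Hence it is a morphism for the new structures. $\square$

Passing to truncations shows that the two structures on $\mathrm{Lie}\langle\!\langle I\rangle\!\rangle$ from Section 1.3 correspond to each other.

## 4.2 General exponents

We return to an arbitrary $k$. Let $L$ be a formally nilpotent Lie algebra with ordered sums over $k$. Let $\tilde L$ be the module of small sequences $u=(u_n)_{n\geq1}$ in $L$, with the bracket $[u,v]_n=\sum_{r+s=n}[u_r,v_s]$. Call a family $(u^j)_j$ small if $(u^j_n)_{j,n}$ is small, and define sums componentwise.

**Lemma 4.3.** *a) $\tilde L$ is a formally nilpotent Lie algebra with ordered sums.*

*b) For $\lambda\in k$, the map $\sigma_\lambda(u)=\sum_n\lambda^nu_n$ is a morphism $\tilde L\to L$. The map $u\mapsto u_1$ is a morphism to $L$ with the zero bracket.*

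*c) If $\sigma_q(u)=0$ for all $q\in\mathbb Q$, then $u_1=0$.*

**Proof.** The identities in a) hold componentwise. The smallness conditions follow by grouping from (1.2) and formal nilpotence. Assertion b) follows from Lemma 1.2(b) and (1.2).

For c), fix $N$. By the Vandermonde determinant, a rational combination of the equations for $q=1,\dots,N$ has the form $u_1=\sum_{n>N}\mu_{N,n}u_n$. By grouping, the constant sequence $u_1$ is small. $\square$

By Theorem 4.2, the maps in b) also preserve ordered products. For the zero bracket, products are sums. So the first component of an ordered product in $\tilde L$ is the ordered sum of the first components.

**Proposition 4.4.** *Let $G$ be a formally nilpotent multipliability exponential group over $k$, and let $L$ be its rational Lie algebra. Set $\lambda x=x^\lambda$ for $\lambda\in k$. Then $L$ is a Lie algebra with ordered sums over $k$ if and only if $G$ satisfies* **HP**. *If all small families have countable support, then* **HP** *for pairs is enough.*

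**Proof.** We use two facts, both obtained by evaluating expansions from $F(2)$. First, $[x,y]=0$ if and only if $xy=yx$, and in that case $xy=x+y$. Second,
$$x^y=x+[x,y]+\tfrac1{2!}[x,y,y]+\cdots. \tag{4.3}$$

*Necessity.* Suppose that $L$ is a Lie algebra with ordered sums over $k$. Let $x$ be small, and let $u$ be the product in $\tilde L$ of the sequences $(x_i,0,0,\dots)$. Then
$$\Pi_ix_i^\lambda=\sigma_\lambda(u)=\mathrm{ev}_u\Big(\sum_{n\geq1}\lambda^nX_n\Big).$$
It suffices to find a small sequence $(\theta_n)$ with $\sum_n\lambda^nX_n=\Pi_n\theta_n^{\binom\lambda n}$ for all $\lambda\in k$. Indeed, taking $\lambda\in\mathbb N$ then gives $\tau_n(x)=\mathrm{ev}_u(\theta_n)$.

We follow Lazard's argument [9]. Give $X_n$ weight $n$. The series in $\lambda$ whose component of each weight $w$ is a polynomial of degree at most $w$ form a group. Define $\theta_n$ recursively so that the desired identity holds at $\lambda=n$, and suppose that $\theta_m$ has weight at least $m$ for all $m<n$. Then
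$$\Big(\Pi_{m<n}\theta_m^{\binom\lambda m}\Big)^{-1}\Big(\sum_m\lambda^mX_m\Big)$$
belongs to this group and vanishes at $0,\dots,n-1$. So its value $\theta_n$ at $n$ has weight at least $n$. Thus $(\theta_n)$ is small. In each weight, the two sides of the identity are polynomials that agree on $\mathbb N$, so they are equal.

In particular, **HP** always holds over $\mathbb Q$.

*A formula for sums.* Suppose that **HP** holds over $k$ for the family $x$, and fix $\lambda\in k$. Write $\binom Zn=\sum_{r=1}^ns_{n,r}Z^r$, so that $c_n:=s_{n,1}=(-1)^{n-1}/n$. Form $\tilde L$ over $\mathbb Q$, and put $v^n=(s_{n,r}\lambda^r\tau_n(x))_{r}\in\tilde L$. The family $(v^n)_n$ is small by **M0**. Powers of one element commute, so
$$\sigma_q(v^n)=\tau_n(x)^{\binom{q\lambda}n}\qquad(q\in\mathbb Q).$$
By **HP** with exponent $q\lambda$, the products $\Pi_i(\lambda x_i,0,\dots)$ and $\Pi_nv^n$ have the same image under each $\sigma_q$. Lemma 4.3(c) yields
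$$\Sigma_i\lambda x_i=\sum_{n\ge1}c_n\,\lambda\tau_n(x). \tag{4.4}$$
With $\lambda=1$, this formula holds in every formally nilpotent group.

*Additivity.* Assume **HP** for pairs. Fix $x,y\in L$ and $\lambda\in k$. For $P=\sum\mu_bX_b\in F(2)$, put
$$\phi(P)=\lambda\epsilon_{x,y}(P),\qquad\psi(P)=\phi(P)-\sum_b\mu_b\phi(X_b).$$
The map $\psi$ preserves small sequences, commutes with rational scalars and kills each $X_b$. Applying (4.4) in $L$, and applying it in $F(2)$ with $\lambda=1$, gives
$$\psi(P)+\psi(Q)=\sum_nc_n\psi(\tau_n(P,Q)).$$

Let $Z_m$ be the additive group of all sums $\sum_r\psi(P_r)$, where $(P_r)$ is a small sequence in $F_m$. If $P,Q\in F_m$, then $\tau_1(P,Q)=PQ$ and $\tau_n(P,Q)\in F_{nm}$. So $\psi$ induces a homomorphism from the multiplicative group $F_m$ to $Z_m/Z_{m+1}$. It kills $F_{m+1}$ and the elements $\mu X_b$ with $|b|=m$, which together generate $F_m$.

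Hence $\psi(F_m)\subseteq Z_{m+1}$ for all $m$, and so $Z_m=Z_{m+1}$ for all $m$. An element of every $Z_m$ gives a small constant sequence, by grouping. Therefore $\psi=0$, and $\lambda(x+y)=\lambda x+\lambda y$.

*Conclusion.* Now $L$ is a $k$-module. Multiplication by $\lambda$ is additive and preserves small families, so it preserves limits and countable sums. It commutes with conjugation by $qy$ for all $q\in\mathbb Q$. By (4.3) and Lemma 4.3(c), we get $[\lambda x,y]=\lambda[x,y]$. This settles the case of countable supports. If **HP** holds for all families, then (4.4), applied with $\lambda$ and with $1$, gives $\Sigma_i\lambda x_i=\lambda\Sigma_ix_i$. $\square$

Let $L$ be a formally nilpotent rational Lie algebra with ordered sums. A *weak $k$-action* on $L$ is a map $k\times L\to L$, extending the rational scalars, such that:

- $(\lambda+\mu)x=\lambda x+\mu x$ and $(\lambda\mu)x=\lambda(\mu x)$;
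- $\lambda(x+y)=\lambda x+\lambda y$ whenever $[x,y]=0$;
- each $\lambda$ commutes with each $\exp(\operatorname{ad}y)$;
- **M0** holds with scalars in $k$.

**Theorem 4.5.** *The category of formally nilpotent multipliability exponential groups over $k$ is isomorphic to the category of formally nilpotent rational Lie algebras with ordered sums and a weak $k$-action. The groups satisfying* **HP** *correspond to the formally nilpotent Lie algebras with ordered sums over $k$.*

**Proof.** By (4.3), the third condition on a weak action says that it commutes with conjugations. This implies that $\lambda x$ and $\mu y$ commute whenever $x$ and $y$ do. Sums and products agree on commuting elements. So the weak actions are exactly the power maps for which **M0** holds, and Theorem 4.2 gives the first assertion. The scalar multiplication of a Lie algebra with ordered sums over $k$ is a weak action, so the second assertion follows from Proposition 4.4. $\square$

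## 4.3 Groups with evaluations

**Theorem 4.6.** *For a multipliability exponential group $G$ over $k$, the following are equivalent:*

*a) $G$ has evaluations;*

*b) $G$ is formally nilpotent and satisfies* **HP** *and* **R***;*

*c) $G$ corresponds under Theorem 4.5 to an object of $\mathbf{\Sigma Lie}^{\rm ev}$.*

**Proof.** The group $\mathrm{Lie}\langle\!\langle I\rangle\!\rangle$ is formally nilpotent and satisfies **HP** by Theorem 4.5. It satisfies **R** because its truncations do. Evaluation morphisms carry these properties from $(X_i)$ to any small family, so a) implies b).

Assume b), and let $L$ be the Lie algebra over $k$ that corresponds to $G$. Let $x:I\to L$ be small, and let $<$ and $\lhd$ be two linear orderings of $I$. Form the two sides of **R** in the group of $\tilde L$, for the family $(x_i,0,0,\dots)_i$. The right side exists by Lemma 3.4(a). The two sides have the same image under each $\sigma_q$, by **R** for the family $qx$. By Lemma 4.3(c), their first components agree. These components are $\Sigma_{(I,<)}x$ and $\Sigma_{(I,\lhd)}x$. So c) holds by Remark 1.5.

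Finally, c) implies a) by Lemma 1.6 and Theorem 4.5. $\square$

In this situation $\Pi_Ia=\mathrm{ev}_a(\Pi_{i\in I}X_i)$, which is how products are defined in [4, Section 5.1]. So Theorem 4.5 restricts to the isomorphism of [4, Theorem 5.16].

**Corollary 4.7.** *Suppose that all small families in $G$ have countable support. Then $G$ has evaluations if and only if it is formally nilpotent and satisfies* **HP** *for pairs. For $k=\mathbb Q$, formal nilpotence alone is equivalent to having evaluations.*

**Proof.** Combine Proposition 4.4, Lemma 1.2(b) and Theorem 4.6. $\square$

In particular, locally nilpotent Lie algebras over $k$ correspond to the exponential groups that are locally nilpotent as abstract groups and satisfy **HP** for pairs. This corrects [4, Theorem 5.26(b)].

# 5 Counterexamples

## 5.1 Non-rational exponents

We twist the power map of a Heisenberg group. Related constructions over particular rings appear in [1, 2, 8].

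**Proposition 5.1.** *If $k\ne\mathbb Q$, there is an exponential group over $k$, of nilpotency class $2$, in which* **HP** *fails for a pair.*

**Proof.** Let $K$ be the quotient of $k$ by a maximal ideal, and write $\lambda\mapsto\bar\lambda$ for the projection. Choose a $\mathbb Q$-linear map $\ell:K\to\mathbb Q$ with $\ell(1)=1$. Define $\phi:K^2\to\mathbb Q\subseteq k$ by $\phi(v_1,0)=\ell(v_1)$, and $\phi(v_1,v_2)=0$ for $v_2\ne0$. This map is additive on each $K$-line. On $G=K^2\times K\times k$, put
$$\begin{aligned}(v,z,m)(v',z',m')&=\big(v+v',\ z+z'+\tfrac12\det(v,v'),\ m+m'\big),\\ (v,z,m)^\lambda&=\big(\bar\lambda v,\ \bar\lambda z,\ \lambda m+\phi(\bar\lambda v)-\lambda\phi(v)\big).\end{aligned}$$

In the coordinates $(v,z,m-\phi(v))$, the power map is scalar multiplication. Two elements commute exactly when their first coordinates lie on a common line, and then their product is their sum in these coordinates. Conjugation adds to $z$ a $K$-linear function of $v$. The axioms of exponential groups follow. The centre is the kernel of the exponential homomorphism $G\to K^2$, so $G$ also has class $2$ in the sense of [4, Section 1.4].

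Take $x=((1,0),0,0)$, $y=((0,1),0,0)$ and $\lambda\in k\setminus\mathbb Q$. The last coordinate of $x^\lambda y^\lambda$ is $\ell(\bar\lambda)-\lambda\ne0$. That of $(xy)^\lambda\tau_2(x,y)^{\binom\lambda2}$ is $0$, and $\tau_n(x,y)=1$ for $n\geq 3$. $\square$

With the finitely supported families as small families, this group is formally nilpotent and satisfies **R**, but it has no evaluations.

## 5.2 Uncountable sums

Let $\mathcal M$ be the set of countable elementary submodels $M$ of $H(\omega_2)$, and put $\delta_M=M\cap\omega_1$. We adapt the notion of capturing of Ishiu and Moore [7]. If $J\in M$ is a linearly ordered set, we say that $M$ *captures* $j\in J$ if some initial segment $D\in M$ of $J$ satisfies
$$D\cap M=\{s\in J\cap M:s<j\}.$$
Elements of $J\cap M$ are captured. Passing to complements shows that capturing is invariant under reversal of $J$.

**Lemma 5.2.** *Let $J,J'\in M$ be linearly ordered sets, and let $\pi:J\to J'$ be a nondecreasing map in $M$. If $\pi$ is injective or $\pi(j)\notin M$, then $M$ captures $j$ if and only if it captures $\pi(j)$.*

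**Proof.** If $\pi$ is injective and $\pi(j)\in M$, then $j\in M$ and both points are captured. So assume that $\pi(j)\notin M$. If $D'$ witnesses that $\pi(j)$ is captured, then $\pi^{-1}(D')$ does so for $j$.

Conversely, let $D$ witness that $j$ is captured. Reversing both orderings if necessary, assume that $j\in D$. Let $D'\in M$ be the downward closure of $\pi(D)$. It contains every element below $\pi(j)$. If $l\in D'\cap M$, then by elementarity $l\le\pi(s)$ for some $s\in D\cap M$. As $s<j$ and $l\neq\pi(j)$, we get $l<\pi(j)$. $\square$

**Proposition 5.3.** *There is a $k$-module $V$ with two multipliability structures, having the same small families, such that:*

*a) the first has $k$-linear sums, and the sum of some family of size $\aleph_1$ depends on the ordering;*

*b) the second has sums independent of the ordering; its countable sums are $k$-linear, but if $k\ne\mathbb Q$, its sums of size $\aleph_1$ are not.*

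**Proof.** Say that a property holds for *almost all* $M$ if it holds for all $M\in\mathcal M$ containing some fixed element of $H(\omega_2)$. Let $N$ be the quotient of $k^{\mathcal M}$ by the functions that vanish for almost all $M$. Every element of $H(\omega_2)$ lies in some $M$, so non-zero constants have non-zero classes. Put $V=k^{\omega_1}\times N$.

Call a family $(x_j,[y_j])_{j\in J}$ small if:

- its support has size at most $\aleph_1$;
- for each $\delta<\omega_1$, only finitely many $x_j(\delta)$ are non-zero;
- the representatives $y_j$ can be chosen so that, for each $M$, only finitely many $y_j(M)$ are non-zero.

Axiom **M0** holds. To define the sum, discard zero terms and transport the ordering, so that $J\in H(\omega_2)$. Set the sum equal to $(\sum_jx_j,[y])$, where $y(M)=0$ if $J\notin M$, and otherwise
$$y(M)=\sum_{j\in J\cap M}y_j(M)\ +\sum_{j\text{ not captured by }M}x_j(\delta_M). \tag{5.1}$$

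By Lemma 5.2, the class $[y]$ does not depend on the transport, or on the presence of zero terms. It does not depend on the representatives either. Indeed, suppose that $y_j(M)=y'_j(M)$ whenever $p_j\in M$. The family $(p_j)_{j\in J}$ lies in $H(\omega_2)$, and any $M$ containing it contains $p_j$ for all $j\in J\cap M$.

The sum is $k$-linear and invariant under reversal, which gives **M3** and **M4**. If $J\in M$ is finite, then $J\subseteq M$, which gives **M1**.

For **M2**, we may assume that $\pi:J\to J'$ lies in $H(\omega_2)$. The sums over the fibres form a small family, because for each $M$ only finitely many $j$ have $y_j(M)\neq0$ or $x_j(\delta_M)\neq0$. Let $M$ contain $\pi$ and the two orderings, and compare (5.1) with the iterated sum.

- A term $y_j(M)$ occurs in either sum exactly when $j\in M$, since then $\pi(j)\in M$.
- If $\pi(j)\in M$, then $x_j(\delta_M)$ occurs in the iterated sum exactly when $j$ is not captured in its fibre.
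- If $\pi(j)\notin M$, then it occurs exactly when $\pi(j)$ is not captured in $J'$.

By Lemma 5.2, the condition in each of the last two cases is equivalent to $j$ not being captured in $J$. So **M2** holds.

Consider the small family $e_\alpha=(\mathbb 1_\alpha,0)$, for $\alpha<\omega_1$. For the usual ordering, $D=\omega_1$ witnesses that $M$ captures $\delta_M$. So the sum is $(1,[0])$.

Now order $\omega_1$ through an injection into $\mathbb R$, and let $M$ contain this ordering. Every initial segment $D\in M$ has a countable cofinal subset in $M$, and its complement has a countable coinitial subset in $M$. Both subsets are contained in $M$. If $\delta_M\in D$, then some element of $D\cap M$ lies above $\delta_M$. If $\delta_M\notin D$, then some element of $(\omega_1\cap M)\setminus D$ lies below $\delta_M$. So $\delta_M$ is not captured, and the sum is $(1,[1])$. This proves a).

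For b), choose a $\mathbb Q$-linear map $\ell:k\to\mathbb Q$ with $\ell(1)=1$, and replace the last sum in (5.1) by
$$\sum_{j\in J\setminus M}\ell(x_j(\delta_M)).$$
The resulting sum is additive and does not involve the ordering. It is well defined for the same reasons as before. Axiom **M2** holds because $j\notin M$ exactly when either $\pi(j)\notin M$, or $\pi(j)\in M$ and $j$ belongs to the part of its fibre outside $M$.

A countable $J\in M$ is contained in $M$, so countable sums are $k$-linear. However, $\sum_\alpha\lambda e_\alpha=(\lambda,[\ell(\lambda)])$, whereas $\lambda\sum_\alpha e_\alpha=(\lambda,[\lambda])$. These differ when $\lambda\notin\mathbb Q$. $\square$

Both structures are formally nilpotent, being abelian, so this completes the proof of Theorem 3. The first one, with the zero bracket, is a formally nilpotent Lie algebra with ordered sums over $k$ that does not belong to $\mathbf{\Sigma Lie}^{\rm ev}$.
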